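\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Sc}{\mathsf{S}_c}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sY}{\mathsf{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Varieties of Heyting algebras and the dual law]{Every variety of Heyting algebras is generated by bi-Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heyting algebra, frame, coframe, coimplication, conservative extension, tense logic, Kripke incompleteness}
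\subjclass[2020]{06D20 (primary); 03B55, 03B45, 06D22 (secondary)}

\begin{document}

\begin{abstract}
A Heyting algebra is bi-Heyting if its order dual is again a Heyting algebra; for a frame, this means being a coframe. Natural frames may lack this property, as Arrieta recently showed for joins of closed sublocales. Whether its failure can be forced by identities is a question going back to Wolter's work of 1998. In logical terms, it asks whether adding coimplication to an intermediate logic can produce new theorems in the original language.

We prove that it cannot. Every Heyting algebra embeds in a bi-Heyting algebra with the same universal theory, and the latter can be taken to be an algebra of upsets of a poset containing all the principal upsets. The same method shows that every normal modal logic above $\mathsf{K4}$, and even above $\mathsf{wK4}$, has a conservative tense extension and is complete for atomic, completely additive algebras. In contrast, we construct a frame which is also a coframe and whose logic is Kripke incomplete.
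\end{abstract}

\maketitle

\section{Introduction}

Frames are the complete Heyting algebras, and coframes are their order duals. Picado, Pultr and Tozzi \cite{PPT} asked whether the frame $\Sc(L)$ of joins of closed sublocales of a locale $L$ must also be a coframe, and Arrieta \cite{Arrieta} showed that it need not be. His proof finds a finitary property which, together with the coframe law, implies an identity that his frame does not satisfy. The subject of this paper is the general question behind such an argument: can the dual law be incompatible with the \emph{identities} of a Heyting algebra?

The finitary form of the coframe law is the existence of \emph{coimplication}, the dual of the Heyting operator. A Heyting algebra which has it is called \emph{bi-Heyting}. The question thus becomes:
\begin{quote}
\emph{Is every variety of Heyting algebras generated by its bi-Heyting members?}
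\end{quote}
Equivalently, is every intermediate logic conservatively extended by adding coimplication, as in Rauszer's Heyting--Brouwer logic \cite{Rauszer}? The question goes back to Wolter's study of these extensions \cite{Wolter}.

The answer is clearly positive for Kripke complete logics, but Shehtman \cite{Shehtman} showed that there are others. For these, the known results point in the negative direction. Bezhanishvili, Gabelaia and Jibladze \cite{BGJ} found continuum many varieties which are not generated by \emph{complete} bi-Heyting algebras (see also Massas \cite{Massas}). They note that, without completeness, the answer is unclear even for Shehtman's logic.

There is a parallel question in modal logic, where coimplication corresponds to the past tense operator. Holliday and Litak \cite{HL} found normal modal logics which are incomplete for completely additive algebras, and which therefore have no conservative tense extension. We know of no earlier result deciding whether this can happen for an extension of $\mathsf{K4}$ or $\mathsf{S4}$.

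We answer both questions. Every Heyting algebra embeds in a bi-Heyting algebra satisfying the same identities, and indeed the same universal sentences (Theorem~\ref{main}). The larger algebra can be chosen to consist of upsets of a poset and to contain all the principal ones. The modal counterpart holds for all weakly transitive algebras (Theorem~\ref{modal}). Finally, we show that points cannot be added in this way if completeness is to be kept, even in the presence of the dual law: there is a frame which is a coframe and whose logic is not that of any class of posets (Theorem~\ref{example}).

The closest earlier result is a theorem of Kuznetsov \cite{Kuznetsov}, by which every Heyting algebra embeds, within its own variety, in one that has a least dense element over each element. Algebraic proofs are given in \cite{Muravitsky,JK}. As in those proofs, we adjoin the missing elements one at a time. The difficulty is to do so without leaving the variety and without disturbing the elements adjoined before. We take each new element from an elementary extension and keep only the subalgebra that it generates over the old algebra. This meets both requirements, and it recovers Kuznetsov's theorem as a special case.

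Section~\ref{sec2} fixes notation and recalls a chain construction from model theory. Section~\ref{sec3} contains the embedding theorem, and Subsection~\ref{submodal} its modal version. The counterexample for frames is in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

We refer to \cite{PP} for frames and to \cite{CZ} for intermediate and modal logics. In a Heyting algebra we write $a^*=a\to 0$. The elements with $a=a^{**}$ are \emph{regular}, and they form a Boolean algebra, the \emph{Booleanization}. The \emph{coimplication} $a\ominus b$, when it exists, is determined by
\[
a\ominus b\le x\iff a\le b\vee x .
\]
A complete lattice is a bi-Heyting algebra precisely when it is both a frame and a coframe.

The upsets of a poset $P$ form a complete bi-Heyting algebra $\Up(P)$, with
\[
U\to V=P\sm\dn(U\sm V)\qquad\text{and}\qquad U\ominus V=\up(U\sm V).
\]
Intermediate logics correspond to nontrivial varieties of Heyting algebras. A logic is \emph{Kripke complete} if its variety is generated by algebras of the form $\Up(P)$.

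A \emph{modal algebra} is a Boolean algebra with an operator $\Box$ preserving finite meets, and $\Diamond=\neg\Box\neg$. It is \emph{weakly transitive} if it satisfies $x\wedge\Box x\le\Box\Box x$. These are the algebras of the logic $\mathsf{wK4}$, which is contained in $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{GL}$.

\subsection{Existentially closed extensions}\label{subec}
In this subsection, an algebra is either a Heyting algebra or a modal algebra. Write $A\le_1 B$ if $A$ is a subalgebra of $B$ and every universal first-order sentence with parameters in $A$ which holds in $A$ also holds in $B$. One says that $A$ is \emph{existentially closed} in $B$ \cite{Hodges}. In this case $A$ and $B$ satisfy the same universal sentences, and so generate the same variety. The following facts are immediate from the definition.
\begin{enumerate}[label=(E\arabic*)]
\item The relation $\le_1$ is transitive, and each member of a $\le_1$-chain is existentially closed in the union.
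\item If $A\le_1 B$, then $A\le_1 B'$ for every subalgebra $B'$ of $B$ containing $A$.
\item If $A\le_1B$, then every $\exists\forall$-sentence with parameters in $A$ which holds in $A$ also holds in $B$.
\end{enumerate}
Call an algebra $H$ \emph{replete} if every $\exists\forall$-sentence with parameters in $H$ which holds in some $B\ge_1H$ already holds in $H$. Such algebras are obtained by a standard chain construction.

\begin{lemma}\label{chain}
For every algebra $A$ there is a replete algebra $H$ with $A\le_1H$ and $|H|\le|A|+\aleph_0$.
\end{lemma}

\begin{proof}
Well-order the $\exists\forall$-sentences with parameters in $A$, and build a $\le_1$-chain starting at $A$ by treating them in turn, with unions at limit stages. If the current sentence holds in some $\le_1$-extension of the current algebra, pass to the subalgebra of that extension generated by the current algebra and a tuple of witnesses. The sentence holds there, and (E2) applies. Otherwise do nothing. Let $A'$ be the union of the chain. Put $A_0=A$, $A_{n+1}=A_n'$ and $H=\bigcup_nA_n$. Then $A\le_1H$ by (E1), and the bound on $|H|$ is clear.

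Suppose that an $\exists\forall$-sentence with parameters in $A_n$ holds in some $B\ge_1H$. When its turn came in the construction of $A_{n+1}$, the algebra $B$ was a $\le_1$-extension of the current one. Hence the sentence was made true, and it holds in $H$ by (E3).
\end{proof}

We shall always use repleteness in the same way. Take a family of first-order conditions on one element, with parameters in $H$, any finitely many of which can be satisfied in $H$. By compactness, all of them are satisfied by some $c$ in an elementary extension $\widetilde H$ of $H$. Let $H[c]$ be the subalgebra of $\widetilde H$ generated by $H$ and $c$. Its elements are the values $t(c)$ of terms with parameters in $H$, and $H\le_1H[c]$ by (E2). So if $H$ is replete, \emph{every $\exists\forall$-sentence with parameters in $H$ which holds in $H[c]$ holds in $H$}.

\section{The embedding theorem}\label{sec3}

\subsection{A construction of bi-Heyting extensions}
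The algebra $H[c]$ may be complicated, but below $c$ it contains nothing new. This is the familiar compatibility of Heyting polynomials (cf.\ \cite{CC}).

\begin{lemma}\label{local}
Let $H$ be a subalgebra of a Heyting algebra $\widetilde H$ and let $c\in\widetilde H$. For every $x\in H[c]$ there is an $x_1\in H$ with $c\wedge x=c\wedge x_1$.
\end{lemma}

\begin{proof}
The interval $[0,c]$ of $\widetilde H$ is a Heyting algebra, and $y\mapsto c\wedge y$ is a homomorphism onto it which identifies $c$ with $1$. So if $x=t(c)$, we may take $x_1=t(1)$.
\end{proof}

\begin{proposition}\label{filters}
Let $H$ be a replete Heyting algebra and $\varphi(x)$ a quantifier-free formula with parameters in $H$. If the set $F$ defined by $\varphi$ is a filter, then $F$ has a least element.
\end{proposition}

\begin{proof}
Since $F$ is closed under finite meets, there is a $c$ in an elementary extension $\widetilde H$ which satisfies $\varphi$ and lies below every member of $F$. By elementarity, $\varphi$ defines a filter $\widetilde F$ of $\widetilde H$, and $\widetilde F\cap H=F$.

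Let $x\in H[c]\cap\widetilde F$, and choose $x_1$ as in Lemma~\ref{local}. Then $c\wedge x_1=c\wedge x\in\widetilde F$, so $x_1\in\widetilde F\cap H=F$. Hence $c\le x_1$, and so $c\wedge x=c\wedge x_1=c$. This shows that $H[c]$ satisfies
\[
\exists z\,\forall x\,\bigl(\varphi(z)\text{ and }(\varphi(x)\Rightarrow z\le x)\bigr).
\]
By repleteness, so does $H$.
\end{proof}

Recall that $(j,m)$ is a \emph{splitting pair} of a lattice if $j\not\le m$ and every element $x$ satisfies $j\le x$ or $x\le m$. Exactly one of these alternatives then holds, and $m$ is determined by $j$.

\begin{proposition}\label{splitting}
Let $H$ be a replete Heyting algebra. If $a\not\le b$ in $H$, there is a splitting pair $(j,m)$ with $j\le a$ and $b\le m$.
\end{proposition}

\begin{proof}
Let $F$ be maximal among the filters which contain $a$ and omit $b$. There is a $c$ in an elementary extension which lies below every member of $F$ but not below $b$. Put $m=c\to b$. Then $c\le a$, $b\le m$ and $c\not\le m$.

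Let $x\in H[c]$, and choose $x_1$ as in Lemma~\ref{local}. If $x_1\in F$, then $c\le x_1$ and hence $c\le x$. If $x_1\notin F$, maximality gives a $w\in F$ with $w\wedge x_1\le b$. Then $c\wedge x=c\wedge x_1\le b$, that is, $x\le m$. So $(c,m)$ is a splitting pair of $H[c]$ as required. The existence of such a pair is an $\exists\forall$-sentence in $a$ and $b$, so it holds in $H$.
\end{proof}

\begin{theorem}\label{main}
Every Heyting algebra $A$ is existentially closed in a bi-Heyting algebra $H$ with $|H|\le|A|+\aleph_0$. Moreover, $H$ can be chosen to be a Heyting subalgebra of $\Up(P)$, for some poset $P$, in such a way that:
\begin{enumerate}
\item\label{m1} $H$ is closed under the coimplication of $\Up(P)$;
\item\label{m2} $H$ contains $\up p$ and $P\sm\dn p$ for every $p\in P$;
\item\label{m3} every filter of $H$ defined by a quantifier-free formula with parameters has a least element.
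\end{enumerate}
\end{theorem}

\begin{proof}
Take $H$ from Lemma~\ref{chain}. Proposition~\ref{filters} gives (\ref{m3}). By distributivity, $\{x\mid a\le b\vee x\}$ is a filter for all $a,b\in H$. Its least element is $a\ominus b$, so $H$ is bi-Heyting.

Let $P$ be the set of those $j\in H$ which occur in a splitting pair $(j,m_j)$, ordered by the reverse of the order of $H$. For $x\in H$ put
\[
\widehat x=\{j\in P\mid j\le x\}=\{j\in P\mid x\not\le m_j\}.
\]
The first description shows that $x\mapsto\widehat x$ takes all existing meets to intersections, and the second that it takes all existing joins to unions. By Proposition~\ref{splitting}, it reflects the order. Consequently
\[
j\le x\to y\iff j\wedge x\le y\iff \up j\cap\widehat x\subseteq\widehat y,
\]
where we use $\widehat{j}=\up j$. So the map is a Heyting embedding of $H$ into $\Up(P)$. We also have $\widehat{m_j}=P\sm\dn j$, which gives (\ref{m2}). Finally,
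\[
j\not\le x\ominus y\iff x\ominus y\le m_j\iff x\le y\vee m_j\iff(\widehat x\sm\widehat y)\cap\dn j=\varnothing .
\]
Thus $\widehat{x\ominus y}=\up(\widehat x\sm\widehat y)$, which is (\ref{m1}).
\end{proof}

For an intermediate logic $\Lambda$, let $\mathsf{HB}+\Lambda$ be the least extension of Heyting--Brouwer logic which contains $\Lambda$ and is closed under substitution in the enlarged language. It is sound and complete for the bi-Heyting algebras that validate $\Lambda$ \cite{Rauszer,Wolter}.

\begin{corollary}\label{conservative}
Every variety of Heyting algebras is generated by a single bi-Heyting algebra. For every intermediate logic $\Lambda$, the logic $\mathsf{HB}+\Lambda$ is a conservative extension of $\Lambda$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the free algebra of the variety on countably many generators. The resulting bi-Heyting algebra satisfies exactly the identities of the variety. If $\Lambda$ is the corresponding logic, this algebra validates $\mathsf{HB}+\Lambda$ and refutes each intuitionistic formula outside $\Lambda$.
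\end{proof}

Since Theorem~\ref{main} preserves universal sentences, the first statement has an analogue for quasivarieties and universal classes: each of their members embeds in a bi-Heyting member.

\begin{remark}
Part (\ref{m3}) allows other operations to be added at the same time as coimplication. For example, the elements dense over $a$ form the filter $\{x\mid a\le x\text{ and }x\to a=a\}$. The existence of its least element for every $a$ is Kuznetsov's theorem \cite{Kuznetsov}.
\end{remark}

\begin{remark}
For a frame $L$, the frame $\Sc(L)$ is the Bruns--Lakser completion of $L^{op}$ (see \cite{BP,AS}). This consists of the downsets of $L^{op}$ closed under those joins that distribute over finite meets, and it makes sense for any distributive lattice. For the algebra $H$ of Theorem~\ref{main}, we may view $H^{op}$ as a lattice of downsets of $P$. It contains each $\dn p$, and all its existing joins are unions. Its completion is therefore the lattice of all downsets of $P$. So every variety of Heyting algebras is generated by an algebra for which the analogue of $\Sc$ \emph{is} a coframe.
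\end{remark}

\subsection{What happens for modal algebras?}\label{submodal}
In a weakly transitive modal algebra, put $\Box^+x=x\wedge\Box x$ and $\Diamond^+x=x\vee\Diamond x$, and call $g$ \emph{open} if $g\le\Box g$. Open elements are closed under finite meets. Weak transitivity says that $\Box^+x$ is open, so it is the largest open element below $x$.

If $g$ is open, then $g\wedge\Box x=g\wedge\Box(g\wedge x)$. Induction on terms now gives the counterpart of Lemma~\ref{local}:
\begin{equation}\label{modlocal}
g\wedge t(c)=g\wedge t(1)\qquad\text{whenever $g$ is open and $g\le c$.}
\end{equation}
If $t(c)$ is open, we may replace $t$ by $\Box^+t$, and so assume that $t(1)$ is open too.

\begin{proposition}\label{modprop}
Let $H$ be a replete, weakly transitive modal algebra and let $a\in H$.
\begin{enumerate}
\item There is a least open element above $a$.
\item There is a least $x$ with $a\le\Box x$.
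\item If $a\ne0$, there is an atom below $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each statement is an $\exists\forall$-sentence in $a$, so it is enough to verify it in an algebra $H[c]$ as in Subsection~\ref{subec}. For $x=t(c)$ we write $x_1=t(1)\in H$, taking $x_1$ open when $x$ is.

(1) Choose an open $c\ge a$ in $\widetilde H$ which lies below every open $w\in H$ with $w\ge a$. Let $x\in H[c]$ be open with $x\ge a$. By \eqref{modlocal}, $a\le c\wedge x=c\wedge x_1$. Hence $c\le x_1$, and so $c\le x$.

(2) Let $g\in H$ be given by (1). The set $F=\{w\in H\mid a\le\Box w\}$ is a filter and contains $g$. Choose $c\in\widetilde H$ below every member of $F$ and with $a\le\Box c$. Let $x\in H[c]$ satisfy $a\le\Box x$. We show separately that $c\wedge\neg a\le x$ and $c\wedge a\le x$.

The element $\Box^+(a\vee x)$ is open and lies above $a$. By elementarity, $g$ is still the least such element in $\widetilde H$. Thus $c\le g\le a\vee x$, which is the first inequality.

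For the second, note that $a\wedge c\le\Box^+c$. Applying \eqref{modlocal} to the open element $\Box^+c$ gives
\[
a\wedge c\wedge x=a\wedge c\wedge x_1 .
\]
Hence $c\wedge x\le\neg a\vee x_1$, and $a\le\Box(c\wedge x)\le\Box(\neg a\vee x_1)$. So $\neg a\vee x_1\in F$, and $c\le\neg a\vee x_1$. It follows that $a\wedge c=a\wedge c\wedge x_1\le x$.

(3) We first find a nonzero $b\le a$ in $H$ such that
\begin{equation}\label{cluster}
\text{every open element is either above $b$ or disjoint from $b$.}
\end{equation}
Let $G$ be a set of open elements of $H$, closed under finite meets, which is maximal subject to $a\wedge w\neq0$ for all $w\in G$. Choose an open $c\in\widetilde H$ below every member of $G$ and with $a\wedge c\ne0$. Let $x\in H[c]$ be open. If $x_1\in G$, then $c\le x$ by \eqref{modlocal}. Otherwise $a\wedge w\wedge x_1=0$ for some $w\in G$, and so $a\wedge c\wedge x=0$. Thus $a\wedge c$ satisfies \eqref{cluster} in $H[c]$, and repleteness provides $b$ in $H$.

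Let $0\neq e\le b$ in $H$. The open element $\neg\Diamond^+e$ is not above $b$, so $b\le\Diamond^+e$ by \eqref{cluster}. Hence $\Diamond^+e=\Diamond^+b$. Suppose now that there is no atom below $b$. Then $e=e_1\vee e_2$ with $e_1,e_2$ nonzero and disjoint. From $e_1\le\Diamond^+e_2$ we get $e_1\le\Diamond e_2$, and likewise $e_2\le\Diamond e_1$. So $e\le\Diamond e$, and therefore
\begin{equation}\label{constant}
\Diamond e=\Diamond^+b\qquad\text{whenever }0\ne e\le b.
\end{equation}
Take an ultrafilter of $H$ containing $b$, and a nonzero $d$, in an elementary extension, which lies below all its members. Then $d$ is an atom of the Boolean subalgebra $B$ generated by $H$ and $d$. For $z\in B$ we have $z\wedge\neg b\in H$, because $d\le b$. Also $\Diamond(z\wedge b)\in\{0,\Diamond^+b\}$, because \eqref{constant} persists in the elementary extension. Hence $\Diamond z\in H$, and so $B=H[d]$. By repleteness, $H$ has an atom below $b$, a contradiction.
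\end{proof}

\begin{theorem}\label{modal}
Every weakly transitive modal algebra $A$ is existentially closed in a modal algebra $H$, with $|H|\le|A|+\aleph_0$, of the following form. There are a set $X$ and a relation $R$ on $X$ such that $H$ is a field of subsets of $X$ with $\Diamond S=R^{-1}[S]$, and $H$ contains all singletons and is closed under $S\mapsto R[S]$.
\end{theorem}

\begin{proof}
Take $H$ from Lemma~\ref{chain}. By Proposition~\ref{modprop}, it is atomic, and $\Box$ has a left adjoint $\blacklozenge$. The adjunction can be written as
\[
\blacklozenge x\wedge y=0\iff x\wedge\Diamond y=0 .
\]
Let $X$ be the set of atoms, and identify each element with the set of atoms below it. Put $p\mathrel{R}q$ if $p\le\Diamond q$, or equivalently $q\le\blacklozenge p$. An atom $p$ lies below $\Diamond y$ if and only if $\blacklozenge p\wedge y\ne0$, that is, if and only if $p\mathrel{R}q$ for some atom $q\le y$. So $\Diamond y=R^{-1}[y]$, and by symmetry $\blacklozenge x=R[x]$.
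\end{proof}

The \emph{minimal tense extension} of a normal modal logic $\Lambda$ is obtained by adding a second normal modality, with axioms making its diamond left adjoint to $\Box$. An algebra is \emph{completely additive} if $\Diamond$ preserves all existing joins.

\begin{corollary}\label{tense}
Let $\Lambda$ be a normal modal logic containing $\mathsf{wK4}$. Then $\Lambda$ is the logic of an atomic, completely additive modal algebra, and the minimal tense extension of $\Lambda$ is conservative.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{modal} to the Lindenbaum algebra of $\Lambda$. The resulting algebra has logic $\Lambda$, and with $\blacklozenge$ it is a model of the tense extension. Its operator $\Diamond$ is left adjoint to $\neg\blacklozenge\neg$, so it preserves all existing joins.
\end{proof}

The corollary does not extend to all normal modal logics. Nor does it extend to logics with two transitive modalities, since the provability logic $\mathsf{GLB}$ is incomplete for completely additive algebras \cite{HL}.

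\section{A counterexample for frames}\label{sec4}

One cannot ask for the algebra $H$ of Theorem~\ref{main} to be complete. Indeed, by \cite{BGJ}, some varieties are not generated by frames which are coframes. One might still expect that a variety which \emph{is} generated by such frames is generated by algebras $\Up(P)$. We show that this too is false. The use of a ladder to name points goes back to Fine \cite{Fine} and Shehtman \cite{Shehtman}. The use of an atomless Boolean algebra to rule out Kripke frames follows a modal example of Holliday (see \cite{Holliday}).

\subsection{A construction of a frame which is a coframe}
Let $U_0,U_1,\dots$ list the basic clopen subsets of the Cantor space $2^\N$, that is, the sets of sequences extending a given finite sequence. Let $Q$ be the poset consisting of the points $y\in2^\N$ and further points
\[
m_1,\ m_2,\ m_3,\ m_4,\ r,\qquad x_{n,i},\ d_n,\ a_n,\ e_n\quad(n\in\N,\ i\in\{0,1,2\}).
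\]
The point $r$ is the least element, and the rest of the order is generated by
\begin{align*}
&x_{n+1,i}<x_{n,j}\quad(i\ne j), && d_n<x_{n,i},\quad d_n<m_1, && a_n<x_{n,i},\quad a_n<m_2,\\
&y<m_3, && e_n<d_n,\quad e_n<d_{n+1}, && e_n<y<a_n\quad(y\in U_n).
\end{align*}
There are seven maximal points, namely the $x_{0,i}$ and the $m_k$. Every point lies below one of them, and only $r$ lies below all of them. Each $y\in2^\N$ belongs to infinitely many $U_n$, and so lies below every $x_{n,i}$.

Let $\mathbb B$ be the set of all $S\subseteq Q$ whose \emph{trace} $S\cap2^\N$ is regular open. It is a complete Boolean algebra, being the product of the power set of $Q\sm2^\N$ and the regular open algebra of $2^\N$. Set
\[
C=\{S\in\mathbb B\mid S\text{ is an upset of }Q\}.
\]
For $S\in\mathbb B$, let $\Diamond S$ be obtained from $\dn S$ by replacing its trace with the interior of the closure of that trace.

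\begin{lemma}\label{biframe}
The set $C$ is closed under all joins and meets of $\mathbb B$, so it is both a frame and a coframe. For $S\in\mathbb B$, the element $\neg\Diamond S$ is the largest member of $C$ disjoint from $S$.
\end{lemma}

\begin{proof}
The meet of a family $(V_k)$ in $C$, computed in $\mathbb B$, is its intersection with the trace replaced by its interior. This is an upset, because the part of $2^\N$ above a point $e_n$ is the open set $U_n$. The join is the union with the trace replaced by the interior of its closure. Suppose that $y\in2^\N$ lies in the join. If $y\in U_n$, then $U_n$ meets some $V_k$, which then contains $a_n$ and $m_3$. So the join is an upset as well. Both infinite distributive laws are inherited from $\mathbb B$.

The element $\neg\Diamond S$ is the complement of $\dn S$ with the trace replaced by its interior. It is an upset, again because the sets $U_n$ are open. It is disjoint from $S$, and it contains every member of $C$ which is disjoint from $S$.
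\end{proof}

It follows that $\Diamond$ preserves finite joins, and that
\begin{equation}\label{diamond}
\Diamond(u\wedge\neg v)=\neg(u\to v)\qquad(u,v\in C).
\end{equation}
The same holds for $\Up(P)$ inside the power set of any poset $P$, with $\Diamond=\dn$. Consider an expression built from elements of the Heyting algebra by Boolean operations and $\Diamond$. By \eqref{diamond}, it can be rewritten as a finite join of elements $s\wedge\neg t$, with $s$ and $t$ Heyting terms in the given elements, and it vanishes if and only if $s\le t$ for each of them. Hence any Boolean combination of inequalities between such expressions is a quantifier-free statement about the Heyting algebra, and it is the same statement for $C$ as for $\Up(P)$.

For a maximal point $m$ we have $\{m\}^*=Q\sm\dn m$ in $C$. Let $C_0$ be the Heyting subalgebra generated by these seven elements. A \emph{constant} will be an expression built from elements of $C_0$. The sets $\dn m$, for $m$ maximal, are constants. So are all the sets $X_{n,i}=\dn x_{n,i}$, because
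\[
X_{n+1,i}=\Diamond\bigl(X_{n,j}\wedge X_{n,k}\wedge\neg X_{n,i}\bigr)\qquad\text{for }\{i,j,k\}=\{0,1,2\}.
\]
Indeed, $x_{n+1,i}$ is the only point below $x_{n,j}$ and $x_{n,k}$ but not below $x_{n,i}$. We shall use the following further constants, all of which have clopen trace:
\begin{align*}
\sD&=X_{0,0}\wedge\dn m_1\wedge\neg\dn m_2=\{d_n\mid n\in\N\}, & \sD_n&=\sD\wedge X_{n,0}\wedge\neg X_{n+1,0}=\{d_n\},\\
\sA&=X_{0,0}\wedge\dn m_2\wedge\neg\dn m_3=\{a_n\mid n\in\N\}, & \sA_n&=\sA\wedge X_{n,0}\wedge\neg X_{n+1,0}=\{a_n\},\\
\sY&=X_{0,0}\wedge\dn m_3\wedge\neg\dn m_1=2^\N, & \sU_n&=\sY\wedge\Diamond\sA_n=U_n,\\
\sE&=\dn m_1\wedge\dn m_3\wedge\neg\dn m_4=\{e_n\mid n\in\N\}, & \sE_n&=\sE\wedge\Diamond\sD_n\wedge\Diamond\sD_{n+1}=\{e_n\}.
\end{align*}
We also put $\sE_{-1}=0$.

\begin{lemma}\label{facts}
The following hold for all $u\in C$ and $n,k\in\N$:
\begin{enumerate}[label=\textup{(\alph*)}]
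\item $\sD\wedge\Diamond(\sD\wedge u)\le u$ and $\sY\wedge\Diamond(\sY\wedge u)\le u$;
\item if $\sD\wedge u\ne0$ and $\sD\wedge\neg u\ne0$, then $\sE\wedge\Diamond(\sD\wedge u)\wedge\Diamond(\sD\wedge\neg u)\ne0$;
\item if $\sY\wedge u\ne0$, then $\sE\not\le\Diamond(\sY\wedge\neg u)$;
\item $\sD_0\ne0$, $\sY\ne0$ and $\sE\le\Diamond\sD$;
\item $\sE\wedge\Diamond\sD_n\le\sE_{n-1}\vee\sE_n$ and $\sE_n\wedge\Diamond(\sD\wedge\neg\sD_n\wedge\neg\sD_{n+1})=0$;
\item $\sE_n\le\Diamond\sU_k\wedge\Diamond(\sY\wedge\neg\sU_k)$ whenever $U_k\subsetneq U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sD$ and $\sY$ are antichains of $Q$. In (b), there is an $n$ such that exactly one of $d_n$ and $d_{n+1}$ lies in $u$, and then $e_n$ is a witness. In (c), the trace of $u$ contains some $U_n$, and then $e_n\notin\Diamond(\sY\wedge\neg u)$. The remaining parts are read off from the order.
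\end{proof}

\subsection{Its logic is Kripke incomplete}
For variables $p_1,\dots,p_7$ put $q_i=p_i\wedge\bigwedge_{j\ne i}p_j^*$, and consider the identity
\begin{equation}\label{seven}
q_1^*\vee\dots\vee q_7^*=1 .
\end{equation}
It fails in $C$. If the $p_i$ are the seven maximal points, taken as singletons, the left-hand side is $\gamma=Q\sm\{r\}$. Note that $\gamma$ is the greatest element of $C$ other than $1$.

We use J\'onsson's lemma \cite{Jonsson} in the following form: every subdirectly irreducible algebra in the variety generated by a Heyting algebra $C$ is a quotient of a subalgebra of an ultrapower of $C$.

\begin{proposition}\label{rigid}
Let $P$ be a poset with a least element such that $\Up(P)$ belongs to the variety generated by $C$ and does not satisfy \eqref{seven}. Then $\Up(P)$ is isomorphic to a subalgebra of an ultrapower of $C$ which contains $C_0$.
\end{proposition}

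\begin{proof}
The algebra $\Up(P)$ is subdirectly irreducible. So there are an ultrapower $\widetilde C$ of $C$, a subalgebra $S$ of $\widetilde C$ and a surjective homomorphism $h\colon S\to\Up(P)$. Choose $p_1,\dots,p_7\in S$ with $h(q_1^*\vee\dots\vee q_7^*)\ne1$. The $q_i$ are then nonzero and pairwise disjoint, and hence so are the $q_i^{**}$.

In $C$, the pseudocomplement of an element depends only on the maximal points which it contains. So the Booleanization of $C$ is finite, with the seven atoms $\{m\}^{**}$, and $\widetilde C$ has the same Booleanization. The $q_i^{**}$ must be these atoms. Hence the $q_i^*$ are the generators of $C_0$, so that $C_0\subseteq S$ and $h(\gamma)\ne1$. Every element of $\widetilde C$ other than $1$ lies below $\gamma$. Thus $h^{-1}(1)=\{1\}$, and $h$ is an isomorphism.
\end{proof}

\begin{theorem}\label{example}
The lattice $C$ is both a frame and a coframe, and the intermediate logic of $C$ is Kripke incomplete.
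\end{theorem}

\begin{proof}
In view of Lemma~\ref{biframe} and the failure of \eqref{seven} in $C$, it suffices to show that \eqref{seven} holds in every algebra $\Up(P)$ in the variety generated by $C$. Suppose that it does not. Passing to a principal upset, we may assume that $P$ has a least element. The statements of Lemma~\ref{facts} are universal sentences with parameters in $C_0$. By Proposition~\ref{rigid}, the constants can be interpreted as subsets of $P$ in such a way that these statements hold for all upsets $u$ of $P$.

Taking $u$ to be a principal upset in (a), we see that $\sD$ and $\sY$ are antichains of $P$. Let $u=\up\bigcup_n\sD_n$. Then $\sD\cap u=\bigcup_n\sD_n$, which is nonempty by (d). By (e), no point of $\sE$ lies below both a point of $\sD\cap u$ and a point of $\sD\sm u$. So (b) gives $\sD=\bigcup_n\sD_n$. Together with (d) and (e), this yields
\[
\sE=\bigcup_n\sE_n .
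\]
Every $U_n$ properly contains some $U_k$. Hence, by (f), each point of $\sE$ lies below at least two points of $\sY$.

Now choose $y\in\sY$, and apply (c) to $u=\up y$. Since $\sY$ is an antichain, we obtain a point of $\sE$ which lies below no point of $\sY$ other than $y$. This is a contradiction.
\end{proof}

In summary, identities never prevent a Heyting algebra from acquiring coimplication and enough principal upsets, as long as completeness is not required. For frames, the dual law is a real restriction by \cite{BGJ}, and Theorem~\ref{example} shows that being of the form $\Up(P)$ is a strictly stronger one. We do not know whether the logic in Theorem~\ref{example} can be chosen to be finitely axiomatizable, or whether the frame can be chosen to be spatial.

\end{document}
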